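\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Problem}[thm]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Diameters of random Cayley graphs of $\SL_n(\Z/k\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geq 2$ there is an $r$ such that almost all generating $r$-tuples of $\SL_n(\Z/k\Z)$ give Cayley graphs of diameter $O(\ln k)$. The modulus $k$ tends to infinity with no restriction on its factorization, and the bound is optimal up to the constant. The proof rests on two estimates for how much information is lost when polynomials of large degree are evaluated at a random $p$-adic integer.
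\end{abstract}

\maketitle

\section{Introduction}

Choose a bounded number of elements of $\SL_n(\Z/k\Z)$ at random. How long a word in them is needed to reach a given matrix? We answer this for every modulus $k$.

\begin{thm}\label{main}
For each $n\geq 2$ there are constants $r_0$ and $C$ with the following property. For all $r\geq r_0$ and $k\geq 16$, all but a proportion $C/\ln\ln k$ of the generating $r$-tuples $S$ of $\SL_n(\Z/k\Z)$ satisfy
$$
\Diam\,\Cay(\SL_n(\Z/k\Z),S)\ \leq\ C\ln k .
$$
Moreover, at least a quarter of all $r$-tuples generate.
\end{thm}

For fixed $r$, counting words shows that no generating $r$-tuple does better than a constant times $\ln k$. The proof also gives a statement about all powers of one prime at once.

\begin{cor}\label{padic}
Let $p$ be prime and $r\geq r_0$. For Haar-almost every $S\in\SL_n(\Z_p)^r$ and all large $m$, the subgroup of $\SL_n(\Z/p^m\Z)$ generated by $S$ has diameter at most $C\ln(p^m)$.
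\end{cor}

Kassabov and Riley \cite{KR} proved the bound $O(n^2\ln k)$, for $n\geq3$, for one standard pair of generators. They asked whether, for fixed $n$ and prime moduli, a logarithmic bound holds uniformly over generating sets. They noted that uniform Property $T$ for $\SL_n(\Z)$ would imply this, but Lubotzky and Yao \cite{LY} have shown that this property fails. Theorem~\ref{main} gives the logarithmic bound for typical generating sets, and does so for composite moduli too.

Earlier results are of three kinds. For prime $k$, random Cayley graphs are expanders, by Bourgain and Gamburd \cite{BG} for $n=2$ and by Breuillard, Green, Guralnick and Tao \cite{BGGT} in general. Becker and Breuillard \cite{BB} extend this to all generating sets, for primes outside a sparse set. For powers of a fixed prime, the Solovay--Kitaev method applies to all generating sets, but gives a power of $\ln k$ with exponent greater than $1$; see \cite{Bradford,Dinai,GS}. For arbitrary $k$, Bourgain and Varj\'u \cite{BV} prove expansion for the reductions of a \emph{fixed} set generating a Zariski-dense subgroup of $\SL_n(\Z)$. Their constants depend on that set, so their theorem does not apply to generators chosen modulo $k$. We know of no earlier logarithmic bound for random generators, even for $\SL_2(\Z/2^m\Z)$.

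For prime moduli one starts from the fact that a word of length $l$ is a polynomial of degree $O(l)$ in the generators, and so rarely vanishes. This breaks down in two ways. A polynomial of degree $l$ can vanish modulo $p^m$ with probability about $p^{-m/l}$, which is constant in the relevant range $l\approx m$. (The same loss appears in the work of Kaloshin and Rodnianski \cite{KaRo} on random rotations.) Also, if $k$ is a product of many primes, these may be no larger than $l$.

We use nested words in which each generator in turn appears with degree only a small power of $\ln k$. In place of a union bound over pairs of words, we show that evaluation is injective on most of any sufficiently small family of polynomials. Sections~\ref{large} and~\ref{deep} prove this for large primes and for high prime powers respectively. These are relatives of the restricted projection theorems of Gan, Guo and Wang \cite{GGW} and Johnsrude and Lin \cite{JL}, which are proved by decoupling and are sharp for fixed degree. Ours lose a constant factor, but depend only polynomially on the degree and are uniform in $p$. Section~\ref{words} applies them to words, and Section~\ref{diam} assembles the primes.

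The proof uses a number of generators that grows with $n$, supplies no fast algorithm, and does not give a uniform spectral gap. The question about all generating sets remains open, as do the following.

\begin{Problem}
Does the diameter bound of Theorem~\ref{main} hold with $r=2$?
\end{Problem}

\begin{Problem}
Are these random Cayley graphs expanders? For $k=p^m$ with $p$ fixed, this is a $p$-adic analogue of the spectral gap conjecture of Gamburd, Jakobson and Sarnak \cite{GJS}.
\end{Problem}

\section{Evaluating polynomials modulo powers of large primes}\label{large}

We borrow a term from the theory of pseudorandomness. A random map $\Phi$ defined on a set $\Omega$ is a \emph{$(K,\eps)$-condenser} if
$$
\E\,|\Phi(F)|\geq(1-\eps)|F| \qquad\text{for every } F\subseteq\Omega \text{ with } |F|\leq K .
$$
For a finitely supported measure $\nu$ on $\Omega$, write $\|\nu\|$ for its total mass. Let $\loss(\nu,\Phi)$ be the least measure of a set whose deletion makes $\Phi$ injective on the rest of the support.

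Given a finite set $F$ and finitely many maps $\Phi_s$ on it, we form a \emph{collision graph} on $F$ as follows. For each $s$, choose a maximal collection of disjoint pairs, each within a fibre of $\Phi_s$, and join each pair by an edge labelled $s$. There are at least $(|F|-|\Phi_s(F)|)/2$ edges labelled $s$, and the edges at any one vertex have distinct labels.

The goal of this section is the following.

\begin{prop}\label{P1}
Let $p$ be prime, let $T,h,M$ be positive integers, and put $m=M+2h$. Let $\Omega\subset\Z_p[y]$ consist of polynomials of degree at most $T$ that are distinct modulo $p^M$. For $s$ uniform in $\Z_p$, the map $f\mapsto f(s)\bmod p^m$ is a $(p^h,\,400\,m^3T^4p^{-1/2})$-condenser on $\Omega$.
\end{prop}

We first pass from sets to measures.

\begin{lemma}\label{weights}
Let $\Phi$ be a $(K,\eps)$-condenser, with $K$ an integer.
\begin{itemize}
\item[(i)] If $\nu$ is supported on at most $K$ points, then
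$$\E\loss(\nu,\Phi)\leq2\eps\,\bigl(\|\nu\|-\max_f\nu(f)\bigr).$$
\item[(ii)] If $\nu$ is any finitely supported probability measure, one can delete a set of expected measure at most $8\eps$ so that every remaining fibre of $\Phi$ is a single point or has measure at most $2/K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) List the support in order of decreasing weight, and let $F_i$ consist of the first $i$ points. Then $\nu=\sum c_i1_{F_i}$ with $c_i\geq0$. Keep the first point of each fibre. This deletes $|F_i|-|\Phi(F_i)|$ points of $F_i$, so the expected measure deleted is at most $\eps\sum_{i\geq2}ic_i\leq2\eps\sum(i-1)c_i$. This is the stated bound.

(ii) Cut $[0,1)$ into intervals of lengths $\nu(f)$, and take $\theta$ uniform in $[0,1/K)$. Put $\nu_\theta(f)=\max(\nu(f),1/K)$ if the interval of $f$ meets $\theta+\frac1K\Z$, and $\nu_\theta(f)=0$ otherwise. Then $\nu_\theta$ has at most $K$ points in its support, has mass at most $2$, and has mean $\nu$. For a fibre $A$, let $w_A=\max(1/K,\max_{f\in A}\nu(f))$. We have $\loss(\nu_\theta,\Phi)\geq\sum_A(\nu_\theta(A)-w_A)^+$, so (i) and convexity give
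$$
\E\sum_A(\nu(A)-w_A)^+\leq4\eps .
$$
From each fibre with $\nu(A)>2/K$, delete all but one heaviest point. This costs at most $2(\nu(A)-w_A)$.
\end{proof}

The next lemma is a form of the theorem of Kalev and Ta-Shma \cite{KT} on multiplicity codes. The proof follows the polynomial method for tangencies of Ellenberg, Solymosi and Zahl \cite{ESZ} and Zahl \cite{Zahl}.

\begin{lemma}\label{tangency}
For $j\geq1$ and $s$ uniform in $\F_p$, reduction modulo $(y-s)^j$ is a $(3p^{j/2},\,50\,T^4p^{-1/2})$-condenser on the polynomials in $\F_p[y]$ of degree at most $T$.
\end{lemma}

\begin{proof}
Put $\eps=50T^4p^{-1/2}$ and $D=\lfloor25T^2\sqrt p\rfloor$. We may assume $\eps<1$, so that $T,D<p$. Suppose the conclusion fails for a set $F$ of size $N\leq3p^{j/2}$. The collision graph has more than $\eps Np/2$ edges. So for some $i$ with $j\leq i\leq T$, more than $\eps Np/2T\geq NDT$ edges $\{f,g\}$ have $f-g$ vanishing to order exactly $i$ at their label. Keep these edges, and repeatedly delete vertices of degree at most $DT$. A nonempty set $F'$ remains, in which every vertex has degree greater than $DT$.

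Call a nonzero $P\in\F_p[y,z_0,\dots,z_{i-1}]$ a \emph{relation} if $P(y,f,f',\dots,f^{(i-1)})$ is the zero polynomial for all $f\in F'$. There is a relation of degree at most $D$. Indeed, there are more than $(D/(i+1))^{i+1}$ monomials and at most $2DTN$ linear conditions, and
$$
(2TN)^{1/i}(i+1)^{1+1/i}\leq 24T^2\sqrt p\leq D .
$$
Choose a relation $P$ of least degree, and subject to that involving a variable $z_l$ with $l$ as large as possible. (A relation must involve some $z_l$.) As $D<p$, we have $\partial P/\partial z_l\neq0$. If $l<i-1$, then $\partial P/\partial y+\sum_{a\leq l}z_{a+1}\,\partial P/\partial z_a$ is a relation of no greater degree that involves $z_{l+1}$. Hence $l=i-1$.

At the label $s$ of an edge $\{f,g\}$, the derivatives of $f$ and $g$ of order less than $i$ agree, and those of order $i$ do not. Differentiate the relation along $f$ and along $g$, and subtract. We find that $\partial P/\partial z_{i-1}$ vanishes at $(s,f(s),\dots,f^{(i-1)}(s))$. For each $f\in F'$ this gives more than $DT$ roots of a polynomial of degree at most $DT$. So $\partial P/\partial z_{i-1}$ is a relation, contradicting the choice of $P$.
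\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Call a family of polynomials \emph{spread} if, for $0\leq i\leq m$, each congruence class modulo $p^i$ contains at most $p^{(m-i)/2}$ of its members. Every $F\subseteq\Omega$ with $|F|\leq p^h$ is spread. We claim that, for a spread family and $s_0$ uniform in $\{0,\dots,p-1\}$, one can delete an expected proportion at most $400m^2T^4p^{-1/2}$ so that the polynomials $f(s_0+py)$ that remain are spread.

For each $i<m$ and each class $A$ of the family modulo $p^i$, fix $f_A\in A$. Call $(f-f_A)/p^i\bmod p$ the \emph{digit} of $f\in A$. The digit of a uniform element of $A$ has some law on $\F_p[y]$. For each $1\leq j\leq m-i$, apply Lemmas~\ref{tangency} and~\ref{weights}(ii) to this law, with $K=\lceil2p^{j/2}\rceil$, and delete the members of $A$ whose digits are deleted. There are at most $m^2$ pairs $(i,j)$, so the expected proportion deleted is as claimed.

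Let $A'$ be a set of survivors that become congruent modulo $p^{i'}$ after the substitution, where $i'\leq m$. If they were congruent modulo $p^{i'}$ before it, then $|A'|\leq p^{(m-i')/2}$. Otherwise let $i<i'$ be largest such that $A'$ lies in one class $A$ modulo $p^i$, and put $j=i'-i$. For $f,g\in A'$, the polynomial $d=(f-g)/p^i$ satisfies $d(s_0+py)\equiv0\pmod{p^j}$. So its first $j$ Taylor coefficients at $s_0$ are divisible by $p$. Thus the digits of the members of $A'$ agree modulo $(y-s_0)^j$, but are not all equal. It follows that $|A'|\leq p^{-j/2}|A|\leq p^{(m-i')/2}$. This proves the claim.

Apply the claim $m$ times, using the first $m$ base-$p$ digits of $s$. The resulting polynomials are congruent modulo $p^m$ to the constants $f(s)$. Being spread, they are distinct modulo $p^m$.
\end{proof}

\section{Evaluating polynomials modulo high powers of any prime}\label{deep}

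Proposition~\ref{P1} says nothing when $p$ is small. Here we treat all primes, provided that the exponent is large compared with the degree.

Let $v$ be the valuation on $\overline{\Q}_p$ with $v(p)=1$. For a polynomial $\phi$, let $v(\phi)$ be the least valuation of a coefficient. If $\phi\neq0$ has roots $\alpha_i$ and $s\in\Z_p$, then Gauss's lemma, applied to $\phi(y+s)$, gives
\begin{equation}\label{gauss}
v(\phi(s))=v(\phi)+\sum_i d_i,\qquad\text{where } d_i=\max(0,v(s-\alpha_i)).
\end{equation}

\begin{prop}\label{P2}
Fix $A$, and let $T$ be sufficiently large in terms of $A$. Let $p$ be any prime, and let $M$ and $h$ be positive integers with $T^7\leq h\leq T^A$. For $\Omega$ and $s$ as in Proposition~\ref{P1}, the map $f\mapsto f(s)\bmod p^{M+31h}$ is a $(p^h,2^{-T})$-condenser on $\Omega$.
\end{prop}

If there are many collisions, we shall construct more walks in the collision graph than their endpoints can account for. This is in the spirit of Christ's method of refinements \cite{Christ}. A walk will be nearly recovered from its endpoint by Prony's method of finding points from their moments.

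\begin{proof}
Suppose the conclusion fails for a set $F$ of size $N\leq p^h$. Put $a=2h$. By averaging, there is a set $\Sigma\subset\Z_p$ of representatives modulo $p^a$ for which the collision graph, with labels in $\Sigma$, has at least $2^{-T-1}Np^a$ edges.

For an edge $\{f,g\}$ with label $s$, put $\phi=f-g$. Order the numbers in \eqref{gauss} so that $d_1\geq d_2\geq\cdots$, with $d_i=0$ for $i>\deg\phi$. Since $v(\phi)<M$, we have $\sum d_i\geq31h$. A root of $\phi$ is congruent modulo $p^a$ to at most one label. So at most $N^2T\leq NTp^h$ edges have $d_1\geq a$, and we discard them.

The \emph{type} of a remaining edge consists of $v(\phi)$ and the integers $D_i=\lfloor d_i\rfloor$. By \eqref{gauss}, $M-Ta<v(\phi)<M$. So there are at most $Ta^{T+1}\leq2^{T^2/2}$ types. Put $\eps=2^{-T^2}$. Some type has at least $\eps Np^a$ edges, and we keep only these.

Put $b_j=D_j-D_{j+1}$, so that $\sum jb_j=\sum D_j\geq31h-T$. Call $j$ \emph{wide} if $j\geq3$ and $b_j\geq T^4$. The other indices contribute at most $2a+T^6$. Hence
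\begin{equation}\label{wide}
\sum_{j\text{ wide}}jb_j>24h .
\end{equation}

\smallskip
\noindent\emph{The shape of an edge.}
For wide $j$, put $e_j=D_{j+1}+\lfloor b_j/2\rfloor$. A \emph{$j$-ball} is a set $s_0+p^{e_j}\Z_p$ with $s_0\in\Z_p$. If an edge has label $s=s_0+p^{e_j}\sigma$ in this ball, call $\sigma$ its \emph{node}. Substitute $s_0+p^{e_j}y$ into the linear factors of $\phi$. The factor belonging to $\alpha_i$ becomes
$$
p^{e_j}\Bigl(y-\sigma+\frac{s-\alpha_i}{p^{e_j}}\Bigr)\ \text{ if } i\leq j,\qquad
(s-\alpha_i)\Bigl(1+\frac{p^{e_j}(y-\sigma)}{s-\alpha_i}\Bigr)\ \text{ if } i>j .
$$
Each fraction has valuation at least $b_j/2-2$. Therefore
\begin{equation}\label{shape}
p^{-V_j}\phi(s_0+p^{e_j}y)=\lambda(y-\sigma)^j+E(y),
\end{equation}
where $0\leq v(\lambda)<T$ and $v(E)\geq b_j/2-2$. Here $V_j=v(\phi)+je_j+\sum_{i>j}D_i$ is the same for all our edges.

\smallskip
\noindent\emph{Pruning.}
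Suppose that, for some wide $j$, a vertex has some edges with labels in a given $j$-ball, but fewer than $(\eps/2T)p^{a-e_j}$ of them. Delete those edges, and repeat for as long as possible. At most $\eps Np^a/2$ edges are deleted, so some remain.

Call two nodes \emph{far} if they are distinct modulo $p^{2T^2}$, and put $z_j=\lfloor b_j/4\rfloor$. Suppose $f$ has an edge in a $j$-ball, and we are given a list of at most $T$ nodes. The ball contains $p^{a-e_j}$ labels, of which a proportion at most $T2^{-2T^2}\leq\eps/4T$ have nodes that fail to be far from the list. So the edges at $f$ whose nodes are far from the list meet at least
$$
(\eps/4T)\,p^{z_j}\geq p^{b_j/5}
$$
classes of nodes modulo $p^{z_j}$. Fix one such edge in each of these classes, and call the fixed edges the \emph{options}.

\smallskip
\noindent\emph{The walks.}
A walk has one stage for each wide $j$, in decreasing order of $j$. It starts from a fixed vertex and a fixed ball in which that vertex has an edge. At stage $j$ it takes $r_j=\lfloor(j-1)/2\rfloor$ steps. Each step follows an option in the current $j$-ball, the list being the nodes already used in this stage. Call the nodes used $\sigma_1,\dots,\sigma_{r_j}$.

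The walk then selects one more option by a fixed rule, with node $\sigma_*$, but does not follow it. The ball for the next stage is the one containing the label of this option, so the current vertex has an edge in it. There are at least $\prod p^{r_jb_j/5}$ walks.

If $j'<j$ are wide, then $e_{j'}\geq D_j\geq e_j+b_j/2$. So in the coordinate of the $j$-ball, every later step has a node $\sigma$ with $v(\sigma-\sigma_*)\geq b_j/2$. Subtract the vertex at the start of stage $j$ from the endpoint of the walk, and normalize as in \eqref{shape}. The result is
$$
\sum_{i=1}^{r_j}\lambda_i(y-\sigma_i)^j+\lambda_*(y-\sigma_*)^j+E(y),
$$
with $0\leq v(\lambda_i)<T$, $v(\lambda_*)\geq0$ and $v(E)\geq b_j/2-2$.

Now take two walks that agree before stage $j$ and have the same endpoint. Use primes for the data of the second. Compare coefficients, noting that $v(\binom jl)\leq T$. For every $P\in\Z_p[y]$ of degree at most $j$ we obtain
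$$
v\Bigl(\sum\lambda_iP(\sigma_i)-\sum\lambda_i'P(\sigma'_i)\Bigr)\geq b_j/2-2-T,
$$
where both sums include the index $*$. Fix $i\leq r_j$, and let $P$ be the monic polynomial whose roots are the $2r_j+1\leq j$ nodes of the two walks other than $\sigma_i$. Then $v(P(\sigma_i))\geq b_j/2-2-2T$.

The nodes of each walk are pairwise far. So every linear factor of $P(\sigma_i)$ has valuation less than $2T^2$, except possibly one coming from the second walk. That factor must therefore have valuation at least $b_j/2-2-2T-2T^3\geq z_j$. Thus $\sigma_i$ is congruent modulo $p^{z_j}$ to one of the $r_j+1\leq T$ nodes of the second walk.

The options at any step are distinct modulo $p^{z_j}$. So, given the endpoint and the earlier stages, there are at most $T^{r_j}$ possibilities for stage $j$. Since $r_j\geq j/4$, we conclude that
$$
p^h\geq N\geq\prod_{j\text{ wide}}\bigl(p^{b_j/5}/T\bigr)^{r_j}\geq\prod_{j\text{ wide}}p^{jb_j/24},
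$$
contrary to \eqref{wide}.
\end{proof}

We shall need both propositions in several variables.

\begin{cor}\label{multi}
Fix $A$, let $T$ be large in terms of $A$, and let $1\leq h\leq T^A$. Let $\Omega$ be a set of tuples, of a common length, of polynomials over $\Z_p$ in $d$ variables. Suppose that the degrees are at most $T$ and that the tuples are distinct modulo $p^M$. Put $m=M+33dh$. Then evaluation modulo $p^m$ at a uniform point of $\Z_p^d$ is a $(p^h,\eps)$-condenser on $\Omega$ with $\eps=401\,d\,m^3T^4p^{-1/2}$. If $h\geq T^7$, one may instead take $\eps=2d\,2^{-T}$.
\end{cor}

\begin{proof}
Let $|F|\leq p^h$, and regard its members as tuples of polynomials in the last variable alone. Take a uniformly random $\Z_p$-linear combination of the entries. Two given members become congruent modulo $p^{M+2h}$ with probability at most $p^{-2h}$. So some combination is injective modulo $p^{M+2h}$ on a subset of size at least $(1-p^{-h})|F|$. Apply Proposition~\ref{P1} or~\ref{P2} to the resulting polynomials. After the last variable is evaluated, we are left with a subset of $F$ whose members are distinct modulo $p^{M+33h}$. Repeat for the other variables.
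\end{proof}

\section{Separating words}\label{words}

From now on $n\geq2$ is fixed, and all constants depend only on $n$. Let $t$ be a large integer. Define sets of words in the letters $u_0,\dots,u_{200}$ by
$$
W_0=\{1,u_0\},\qquad W_i=\{X_1u_iX_2u_i\cdots X_tu_i \mid X_1,\dots,X_t\in W_{i-1}\}.
$$
Put $W=W_{200}$. It has $2^{t^{200}}$ elements, each of length at most $3t^{200}$. Call a prime power $p^m$ \emph{admissible} if $p\geq t^{80}$ or $m\geq t^8$.

\begin{prop}\label{P3}
There is $c_1>0$ such that the following holds for all large $t$. Let $p^m\leq2^{t^{200}}$ be admissible, and let the letters be independent Haar-random elements of $\SL_n(\Z_p)$. Then the evaluation map $W\to\PGL_n(\Z/p^m\Z)$ is a $(K,1/t)$-condenser for some integer $K\geq p^{c_1m}$.
\end{prop}

A Haar-random element can be compared with a matrix having independent entries. If $\psi\geq0$ is a function on $M_n(\Z_p)$ that is unchanged by unit scalars, then
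\begin{equation}\label{transfer}
\int_{\SL_n(\Z_p)}\psi\ \leq\ C\int_{M_n(\Z_p)}\psi .
\end{equation}
Indeed, the matrices whose determinant is the $n$th power of a unit have measure bounded below independently of $p$. Dividing such a matrix by a chosen $n$th root of its determinant gives a Haar-random element of $\SL_n(\Z_p)$.

\begin{lemma}\label{read}
Let $U$ be an $n\times n$ matrix of indeterminates, let $R=\Z/p^M\Z$, and let
$$f=X_1U\cdots X_tU,\qquad f'=X_1'U\cdots X_t'U,$$
with all $X_i,X_i'\in\SL_n(R)$. Suppose that $f^{\otimes n}=f'^{\otimes n}$ and that $X_i=X_i'$ for $i<j$. Then $X_j^{-1}X_j'$ is scalar.
\end{lemma}

\begin{proof}
A polynomial over $R$ that is nonzero modulo $p$ is not a zero divisor. Invert all such elements of $R[U]$, so that $U$ becomes invertible. The matrix $f$ has a unit entry $f_a$. The identities $f_a^{n-1}f_b=(f_a')^{n-1}f'_b$, for all entries $b$, show that $f'$ is a unit multiple of $f$. Cancelling the common prefix, we see that $g=X_jU\cdots X_tU$ and $g'=X_j'U\cdots X_t'U$ satisfy $g_ag'_b=g_bg'_a$ in $R[U]$.

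Substitute $U=xw$, where $x$ is a column and $w$ a row of indeterminates. Then $g$ becomes $X_jxw$ times the scalar $\prod_{i>j}wX_ix$, which is nonzero modulo $p$. The same holds for $g'$. Hence $X_jx\wedge X_j'x=0$ identically in $x$, and so $X_j^{-1}X_j'$ is scalar.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3}]
Put $T=nt$, $C_1=1+6600n^2$ and $c_1=1/(2C_1)$. Once $u_0,\dots,u_{i-1}$ have been evaluated, a word in $W_i$ gives a matrix polynomial $f(U)$ as in Lemma~\ref{read}. The entries of $f^{\otimes n}$ are homogeneous of degree $T$ in $n^2$ variables. If two words have the same value in $\PGL_n(\Z/p^M\Z)$, their values differ by a scalar whose $n$th power is $1$. So their tuples $f^{\otimes n}(u_i)$ agree modulo $p^M$.

First suppose $m<C_1$, so that $p\geq t^{80}$. Take two distinct words in $W_i$, and consider the first block in which they differ. If those blocks have different values in $\PGL_n(\F_p)$, then the two tuples $f^{\otimes n}$ differ modulo $p$, by Lemma~\ref{read}. By the Schwartz--Zippel lemma and \eqref{transfer}, they then agree at $u_i$ with probability $O(t/p)$. By induction, two distinct words of $W$ agree in $\PGL_n(\F_p)$ with probability $O(t/p)$. So $K=\lceil\sqrt p\rceil$ works.

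Now suppose $m\geq C_1$. Put $h=\lfloor m/C_1\rfloor$ and $M_i=(1+33n^2i)h\leq m$. Let $\Phi_i$ be the evaluation map $W_i\to\PGL_n(\Z/p^{M_i}\Z)$. If $m\geq t^8$, then $T^7\leq h\leq T^{200}$, and we put $\eps=C2^{-T}$. Otherwise put $\eps=Cm^3T^4p^{-1/2}$. Here $C$ is a sufficiently large constant. We claim that every probability measure $\nu$ on $W_i$ supported on at most $p^h$ words satisfies
\begin{equation}\label{entropy}
\E\loss(\nu,\Phi_i)\leq(i+1)\,\eps\,H(\nu),
\end{equation}
where $H$ is Shannon entropy. We use the inequality $1-\max\nu\leq H(\nu)$.

The case $i=0$ holds because $u_0$ is scalar modulo $p^h$ with probability $O(p^{-h})$. For $i\geq1$, apply the inductive hypothesis to the law of each block $X_j$, conditioned on the words $X_1,\dots,X_{j-1}$. Delete a word if one of its blocks is deleted for the corresponding conditional law. By the chain rule for entropy, the expected measure deleted is at most $i\eps H(\nu)$.

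For two surviving words, the first blocks that differ have different images under $\Phi_{i-1}$. By Lemma~\ref{read}, the tuples $f^{\otimes n}$ of the survivors are therefore distinct modulo $p^{M_{i-1}}$. The set of survivors is independent of $u_i$. Apply Corollary~\ref{multi}, Lemma~\ref{weights}(i) and \eqref{transfer} to the restriction of $\nu$ to this set. Evaluating at $u_i$ causes a further expected loss of at most $\eps(1-\max\nu)\leq\eps H(\nu)$. This proves \eqref{entropy}.

Taking $\nu$ uniform, we find that evaluation on $W$ is a $(p^h,201\eps h\ln p)$-condenser. The error term is $O(t^{200}2^{-T})$ if $m\geq t^8$. Otherwise $p\geq t^{80}$, and it is $O(t^{36}p^{-1/2}\ln p)$. In both cases it is at most $1/t$.
\end{proof}

\section{The diameter of a random Cayley graph of $\SL_n(\Z/k\Z)$}\label{diam}

Write $G_k=\SL_n(\Z/k\Z)$. The main theorem follows by iterating the next proposition.

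\begin{prop}\label{P4}
There are constants $r_1$ and $C_2$ such that every sufficiently large $k$ has a divisor $q$, with $\ln q\leq\sqrt{\ln k}$, for which the following holds. With probability at least $1-2/\ln k$, every element of the kernel of $G_k\to G_q$ is a word of length at most $C_2\ln k$ in $r_1$ independent uniform elements of $G_k$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be large. Starting from $k_0=k$, let $k_{i+1}$ be the divisor of $k_i$ given by Proposition~\ref{P4}. Stop at the first $k_l$ with $\ln k_l\leq A$. The numbers $\ln k_i$ at least halve at each step. So, with probability at least $1-4/A$, the conclusion of the proposition holds for all of $k_0,\dots,k_{l-1}$, for the first $r_1$ entries of a random tuple $S$.

Suppose this happens, and let $g\in\langle S\rangle$. Some word of length at most $|G_{k_l}|\leq e^{n^2A}$ agrees with $g$ modulo $k_l$. Correct it modulo $k_{l-1},\dots,k_0$ in turn. The total length is at most $e^{n^2A}+2C_2\ln k$. Taking $A=n^{-2}\ln\ln k$, we find that $\langle S\rangle$ has diameter $O(\ln k)$ with probability $1-O(1/\ln\ln k)$.

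Next take $A$ to be a large constant. With probability at least $1/2$, the first $r_1$ entries generate a group containing the kernel of $G_k\to G_{k_l}$. Since $G_{k_l}$ has bounded order, a bounded number of further entries generate it with probability at least $1/2$. So for suitable $r_0$, at least a quarter of all tuples generate $G_k$. Conditioning on this event gives the theorem for large $k$. The remaining $k$ are covered by increasing $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{padic}]
Apply Proposition~\ref{P4} with $k=p^{2^i}$. For large $i$, the divisor $q$ divides $p^{2^{i-1}}$. The failure probabilities are summable, so almost surely the conclusion holds for all large $i$. Correct successively as above.
\end{proof}

To prove Proposition~\ref{P4} we need a character estimate. The \emph{level} of a representation of $G_{p^e}$ is the least $m\geq0$ such that it factors through $G_{p^m}$.

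\begin{lemma}\label{char}
There is $c_2>0$ such that the following holds whenever $p^m$ is sufficiently large. If $\chi$ is an irreducible character of $G_{p^m}$ of level $m$, and $g$ is not scalar modulo $p^{\lceil m/4\rceil}$, then $|\chi(g)|\leq p^{-c_2m}\chi(1)$.
\end{lemma}

\begin{proof}
For $m=1$ we use Gluck's theorem \cite{Gluck}: there is a constant $C$ such that $|\chi(g)|\leq Cp^{-1/2}\chi(1)$ for all nonlinear irreducible characters $\chi$ of $\SL_n(\F_p)$ and all noncentral $g$. For large $p$ the group is perfect, so this covers every character of level $1$.

Let $m\geq2$ and $j=\lfloor m/2\rfloor$. The kernel of $G_{p^m}\to G_{p^{m-j}}$ is abelian, and consists of the matrices $1+p^{m-j}Y$ with $Y\in M_n(\Z/p^j\Z)$ traceless. Under the trace pairing, its characters correspond to matrices $\xi\in M_n(\Z/p^j\Z)$ modulo scalars. By Clifford's theorem, the restriction of $\chi$ is a multiple of the sum over one conjugation orbit of these. As $\chi$ has level $m$, a representative $\xi$ is not scalar modulo $p$.

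The element $g$ permutes the isotypic components. So $|\chi(g)|/\chi(1)$ is at most the probability that a random conjugate $g'$ of $g$ satisfies $g'\xi g'^{-1}=\xi+\mu$ for a scalar $\mu$. Taking traces gives $n\mu=0$, and hence $n[g',\xi]\equiv0\pmod{p^j}$.

Lift $g$ and $\xi$ to matrices over $\Z_p$. Write $g=\lambda+p^ig_1$, with $\lambda$ scalar and $g_1$ not scalar modulo $p$. Then $i\leq(m-1)/4$, so $j-i\geq m/8$. By \eqref{transfer}, it suffices to bound the probability that
$$
Q(U)=n\,[\,Ug_1\adj(U),\,\xi\,]
$$
vanishes modulo $p^{j-i}$, for $U$ uniform in $M_n(\Z_p)$.

Over an algebraically closed field of characteristic $0$ or greater than $n$, the conjugates of a nonscalar matrix span all matrices modulo scalars. So $Q\neq0$, and $v(Q)=0$ if $p>n$. For each of the finitely many other primes, $v(Q)$ is bounded, because the pairs $(g_1,\xi)$ that are both nonscalar modulo $p$ form a compact set. Thus $p^{v(Q)}=O(1)$.

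By \eqref{gauss}, evaluating one variable of a polynomial of degree at most $n$ raises its valuation by $x$ or more with probability at most $np^{-x/n}$. Evaluating the $n^2$ variables in turn, we find that the probability in question is $O(p^{-m/(8n^3)})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P4}]
Let $t$ be the least integer with $2^{t^{200}}\geq k^{n^2+2}$, so that $\ln k\leq t^{200}=O(\ln k)$. For each exact prime power divisor $p^e$ of $k$, put
$$
m_p=0\ \text{ if } p\geq t^{80},\qquad m_p=\min(e,8t^8)\ \text{ otherwise.}
$$
Let $q=\prod p^{m_p}$. Then $\ln q=O(t^{88})$, which is at most $\sqrt{\ln k}$ for large $k$.

Let $B_0$ be a constant to be chosen below, and put $B=B_0+1000$ and $r_1=202B$. Use the random elements as $B$ separate alphabets $u_0,\dots,u_{200}$, together with $B$ further elements $\gamma_1,\dots,\gamma_B$. Let $Y_1,\dots,Y_B$ be independent uniform words of $W$, each evaluated in its own alphabet. For fixed values of the random elements, let $\mu$ be the law on $G_k$ of
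$$
Y_1\gamma_1Y_2\gamma_2\cdots Y_B\gamma_B .
$$
This is a word of length $O(\ln k)$. Let $\omega_p$ be the uniform measure on the kernel of $G_{p^e}\to G_{p^{m_p}}$, viewed in $G_k=\prod G_{p^e}$. We shall show that
\begin{equation}\label{oneprime}
\E\,\|\mu-\mu*\omega_p\|_1\leq t^{-400}.
\end{equation}

This suffices. The convolution $\omega$ of all the $\omega_p$ is uniform on the kernel of $G_k\to G_q$. There are at most $2\ln k$ primes, so $\E\|\mu-\mu*\omega\|_1\leq2/\ln k$. With probability at least $1-2/\ln k$, then, $\|\mu-\mu*\omega\|_1<1$. In that case $\|\mu-\mu*\delta_g\|_1<2$ for every $g$ in the kernel. So the support of $\mu$ meets its translate by $g$, and $g$ is a quotient of two of our words.

To prove \eqref{oneprime}, we may assume $m_p<e$. Fix all the random elements modulo $k/p^e$, and condition on the value of each $Y_i$ modulo $k/p^e$. The words $Y_i$ remain independent, and each is uniform on a set $Z_i\subseteq W$. These sets are independent of the random elements modulo $p^e$. Let $\nu_i$ be the conditional law of $Y_i$ in $G_{p^e}$. By the triangle inequality, it is enough to bound the mean of $\|\eta-\eta*\omega_p\|_1$ for
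$$
\eta=\nu_1*\delta_{\gamma_1}*\cdots*\nu_B*\delta_{\gamma_B}\quad\text{on } G_{p^e}.
$$

Call a measure on $G_{p^e}$ of mass at most $1$ \emph{thin} if, whenever $m\leq e$ is a power of two and $p^m$ is admissible, it gives measure at most $2p^{-c_1m}$ to each fibre of the map to $\PGL_n(\Z/p^m\Z)$. Each $Y_i$ has at most $k^{n^2}$ possible values, so $|Z_i|<k$ with probability at most $1/k$. When $|Z_i|\geq k$, apply Proposition~\ref{P3} and Lemma~\ref{weights}(ii) to the uniform measure on $Z_i$, for each of the $O(\ln t)$ relevant exponents. This gives a decomposition into nonnegative measures
$$
\nu_i=\nu_i'+\nu_i'',\qquad\nu_i'\text{ thin},\qquad\E\|\nu_i''\|\leq t^{-1/2},
$$
where we take $\nu_i'=0$ if $|Z_i|<k$. The decompositions are independent of one another and of the $\gamma_i$ modulo $p^e$.

Expand $\eta$ into $2^B$ terms. A term with at least $1000$ factors $\nu_i''$ has expected mass at most $t^{-500}$. Any other term $\zeta$ has at least $B_0$ thin factors. Call its factors $\zeta_1,\dots,\zeta_B$. Write $\pi$ for an irreducible unitary representation of $G_{p^e}$, and $d_\pi$ for its degree. By the Cauchy--Schwarz inequality, Plancherel's formula and Schur orthogonality, the expectation over the $\gamma_i$ satisfies
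\begin{equation}\label{fourier}
\E\,\|\zeta-\zeta*\omega_p\|_1^2\ \leq\sum_{\text{level}(\pi)>m_p}d_\pi^2\ \prod_{i=1}^B\frac{\|\pi(\zeta_i)\|_{HS}^2}{d_\pi}.
\end{equation}
Each factor in the product is at most $1$.

Let $\pi$ have level $m>m_p$ and character $\chi$; note that $p^m\geq t^{80}$. Let $m'$ be the largest power of two not exceeding $\lceil m/4\rceil$. Then $m'\geq m/8$, and $p^{m'}$ is admissible. If $\zeta_i$ is thin, we split according to whether $g^{-1}g'$ is scalar modulo $p^{m'}$, and Lemma~\ref{char} gives
$$
\frac{\|\pi(\zeta_i)\|_{HS}^2}{d_\pi}=\sum_{g,g'}\zeta_i(g)\zeta_i(g')\frac{\chi(g^{-1}g')}{\chi(1)}\leq2p^{-c_1m/8}+p^{-c_2m}\leq p^{-c_3m}
$$
for a constant $c_3>0$. The sum of $d_\pi^2$ over level $m$ is at most $p^{n^2m}$. Choose $B_0$ with $c_3B_0\geq n^2+20$. Then \eqref{fourier} is at most $\sum_{m>m_p}p^{-20m}\leq2t^{-1600}$.

So each of the $2^B$ terms contributes at most $2t^{-500}$ to the mean of $\|\eta-\eta*\omega_p\|_1$. For large $k$, this proves \eqref{oneprime}.
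\end{proof}

\end{document}
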